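# A shooting proof of the existence of spatial canards near singular Turing bifurcations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two-component reaction-diffusion systems with a small activator diffusivity and a non-degenerate fold in the activator nullcline. We give an elementary proof that they have spatial canards, maximal spatial canards, and spatially-periodic canards that belong to the family created in the Turing bifurcation. These are the main assertions of a recent article by Jencks, Kaper and Vo. The proof uses shooting and energy estimates, and needs no blow-up charts, Melnikov integrals, or resonant normal forms. The periodic canards are obtained on a parameter interval $0\le\lambda\le\lambda_0$ that is independent of the diffusivity. An example shows that the original assertion for every $\lambda\ge0$ is false.

## 1. Introduction

A Turing bifurcation [T] produces small, nearly sinusoidal patterns from a homogeneous state. Their existence is usually derived from the normal form of a reversible 1:1 resonance in the spatial ODE [HI]. When the activator diffuses slowly, the bifurcation lies close to a fold of the activator nullcline, and the patterns soon acquire a fast-slow structure.

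Vo, Doelman and Kaper [VDK] found this structure in the van der Pol PDE and traced it to the canards of a folded singularity, in the sense of [SW]. The Brusselator was treated in [JDKV]. Jencks, Kaper and Vo [JKV] then stated two existence theorems for the general system

$$U_t=\delta^2U_{xx}+F(U,V),\qquad V_t=V_{xx}+G(U,V),\qquad 0<\delta\ll1. \tag{1.1}$$

In this article, we prove these theorems by shooting, with one necessary correction. The functions $F$ and $G$ are $C^4$, jointly with the parameter when there is one.

**Definition 1.1.** A point $(U_f,V_f)$ is a *non-degenerate fold* if $F=F_U=0$ and $F_VF_{UU}\neq0$ there.

With derivatives evaluated at the fold, set $u=-\frac12F_{UU}(U-U_f)$ and $w=-\frac12F_VF_{UU}(V-V_f)$. By Taylor's theorem, steady states satisfy

$$\delta^2u''+f(u,w)=0,\qquad w''=g(u,w), \tag{1.2}$$

$$f=w-u^2+O(|uw|+w^2+|u|^3),\qquad g=\tfrac12\lambda+au+O(|w|+u^2),$$

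where $\lambda=F_VF_{UU}G$ and $a=-F_VG_U$. In the notation of [JKV], $w=-v$ and $a=-\alpha_3$. The phase variables are $(u,p,w,w')$, with $p=\delta u'$. System (1.2) is reversible, so a solution with $u'=w'=0$ at two points is periodic.

Near the origin, $\{f=0\}$ is a graph $w=W(u)=u^2+O(u^3)$. The critical manifold $\{p=f=0\}$ has a saddle sheet, $u>0$, and a center sheet, $u<0$. The origin $M$ is the folded singularity. The orbits of the reduced problem through $M$ form the curve

$$\Gamma:\quad p=0,\quad w=W(u),\quad \tfrac12w'^2=\int_0^ug(t,W(t))W'(t)\,dt. \tag{1.3}$$

Along the singular true canard $\Gamma_t\subset\Gamma$ the variable $u$ decreases, and along the faux canard $\Gamma_f$ it increases. They cross at $M$ if $\lambda>0$. They form a cusp in $u\ge0$ if $\lambda=0$ and $a>0$.

In [JKV], canards are not defined by a formula. We use the following precise version.

**Definition 1.2.** A family of solutions indexed by small $\delta$ is a *spatial canard* if segments of its orbits converge in Hausdorff distance, as $\delta\to0$, to an arc of $\Gamma$ with $M$ in its interior. It is *maximal* over a compact range of positive values of $u$ if, for small $\delta$, these segments lie in saddle slow manifolds over that range.

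The first main result is

**Theorem 1.1.** *Let (1.1) have a non-degenerate fold with $\lambda\ge0$, and let $a>0$ if $\lambda=0$. There is an $r>0$ such that the following hold for each $\ell\in(0,r)$ and all sufficiently small $\delta$.*

1. *There is an even spatial canard that follows $\Gamma_t$ from $u=\ell$ to $M$, and then $\Gamma_f$ back to $u=\ell$.*
2. *If $\lambda>0$, there is a spatial canard that follows $\Gamma_t$ from $u=\ell$ through $M$ to $w=r^2$ on the center sheet. Its mirror image follows $\Gamma_f$.*

*These canards are maximal over every compact subinterval of $(0,\ell)$. Part 1 is uniform over compact families of kinetics satisfying the hypotheses, including families in which $\lambda$ reaches $0$.*

The sign condition at $\lambda=0$ is also imposed in [JKV, §5]. It is the condition $F_VG_U<0$ for a Turing bifurcation [JKV, Hypothesis 2.2].

The *Turing family* is the connected component, in the set of nonconstant even periodic solutions, that contains the small patterns issuing from the Turing point (Definition 2.1). The second main result is

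**Theorem 1.2.** *Let a family of equilibria pass through a non-degenerate fold with non-zero speed, and let $a>0$ there. There are $\lambda_0,\delta_0>0$ such that, for $0<\delta<\delta_0$ and each $\lambda\in[0,\lambda_0]$, system (1.1) has a spatially-periodic canard. It is maximal over a range independent of $\delta$ and $\lambda$, and it belongs to the Turing family.*

No assumption on the criticality of the bifurcation is needed. The result differs from [JKV] in two ways.

First, Theorem 1.2 is asserted there for every $\lambda\ge0$. We prove it only for $\lambda\le\lambda_0$. Section 8 gives a counterexample to the unrestricted statement.

Second, the orbits proposed in [JKV, §7] have one spike per period and lie in the region $u=O(\delta^{2/5})$, $w=O(\delta^{4/5})$. For fixed $\lambda>0$, we have $w''=\lambda/2+o(1)>0$ in that region, so it contains no periodic orbit. Our solutions leave it, and they oscillate about the center sheet on the order of $1/\delta$ times per period.

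The proof rests on two observations. A solution along which $u$ increases to a maximum is automatically close to the saddle sheet, and this yields the canards. Afterwards, the number of oscillations before the slow variable turns is comparable to the size of the solution divided by $\delta$. Crude bounds therefore force this number to pass through an integer, at which the orbit closes.

Several ingredients come from earlier work.

- Shooting for slowly forced oscillators, including solutions with many spikes, was developed by Ai and Hastings [AH].
- Felmer, Martínez and Tanaka [FMT] constructed highly oscillatory steady states of the Gierer–Meinhardt system.
- Holmes [H] studied the model equation for the corner at $M$.
- Lemma 3.1 is a nonlinear form of the Sonin–Pólya argument [Sz, §7.31].
- The function $H$ in Section 6 adapts the first integral of [VDK].

This article is organized as follows. Section 2 treats the Turing bifurcation, and Section 3 records two energy identities. Section 4 analyzes the saddle sheet, and Section 5 proves Theorem 1.1. Section 6 counts the oscillations, and Section 7 proves Theorem 1.2. Section 8 contains the example. Throughout, $c$ and $C$ are positive constants independent of $\delta$, and $\asymp$ means comparable up to such constants.

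## 2. The Turing Bifurcation and the Small-Amplitude Periodic Solutions

Assume the hypotheses of Theorem 1.2. The fold persists by the implicit function theorem, and we place it at the origin for each parameter value. We rescale $x$ and $\delta$ so that $a=1$ when the equilibrium $(u_e,w_e)$ is at the fold. We take $\mu=-u_e$ as the parameter. Then $w_e=\mu^2+O(\mu^3)$ and $\lambda=2\mu+O(\mu^2)$.

The linearization at the equilibrium has a mode $\cos kx$ when

$$(f_u-\delta^2k^2)(k^2+g_w)=f_wg_u .$$

Here $f_u=2\mu+O(\mu^2)$, $df_u/d\mu=2+O(\mu)$, and $f_wg_u=1+O(\mu)$. The roots $k^2$ merge when $f_u+\delta^2g_w=2\delta\sqrt{f_wg_u}$. This defines the Turing point $\mu_T=\delta+O(\delta^2)$. For small $\mu>\mu_T$ there are two wavenumbers $0<k_-<k_+$.

On a compact interval of small positive $\mu$, we have $\delta^2k_+^2\to f_u$ and $k_-^2\to f_wg_u/f_u-g_w$ in $C^1$ as $\delta\to0$. Hence, on that interval and for small $\delta$,

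$$\frac{d}{d\mu}\frac{k_-}{k_+}<0. \tag{2.1}$$

Fix $\delta$. Let $\xi_\pm$ be the coordinates of $(u-u_e,w-w_e)$ along the two modes, normalized by $\xi_++\xi_-=u-u_e$. Consider the even solution with $\xi_+(0)=A$ and $\xi_-(0)=AB$. Then $(\xi_+,\xi_-)/A$ is a $C^2$ function of $(\mu,A,B)$ up to $A=0$, where it equals $(\cos k_+x,\,B\cos k_-x)$.

For an integer $m\ge1$, let $T_m$ be the zero of $\xi_+'/A$ that continues $m\pi/k_+$, and let $D_m=\xi_-'(T_m)/A$. Zeros of $D_m$ with $A>0$ are nonconstant periodic solutions, and

$$D_m(\mu,0,B)=-Bk_-\sin(m\pi k_-/k_+). \tag{2.2}$$

For $m=1$ the sine is non-zero. Thus $D_1=0$ is solved by $B=B_1(\mu,A)$, with $B_1(\mu,0)=0$. For small $A>0$, these solutions form a connected sheet $\mathcal S$ of nearly sinusoidal patterns, which issues from the Turing point. This is the usual proof of the reversible Lyapunov center theorem [D].

**Definition 2.1.** Identify an even solution with $(\mu,u(0),w(0))$. The *Turing family* is the connected component containing $\mathcal S$ of the set of nonconstant even periodic solutions.

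**Lemma 2.1.** *Let (2.1) hold at $\mu_*$. Suppose that a sequence of even solutions has $\mu\to\mu_*$, $A\to0^+$, and $B$ bounded. Suppose that each has $u'=w'=0$ at some $T$ in a fixed compact subset of $(0,\infty)$. Then some of these solutions belong to the Turing family.*

*Proof.* Along a subsequence, $T$ converges to a zero $m\pi/k_+$ of $\sin k_+x$. Eventually $T=T_m$ and $D_m=0$.

Since $D_m$ vanishes on $\mathcal S$, we have $D_m=(B-B_1)\tilde D$, where $\tilde D$ is $C^1$. At $A=0$, it equals $-k_-\sin(m\pi k_-/k_+)$. If some term has $B=B_1$, we are done. Otherwise $\tilde D=0$ along the sequence, so the sine vanishes at $\mu_*$. This zero is simple by (2.1).

The nearby zeros of $\tilde D$ therefore form a graph $\mu=\mu(A,B)$, for small $A$ and for $B$ in any prescribed interval $[-C,C]$. The part with $A>0$ is connected, consists of periodic solutions, and contains the tail of the sequence. It meets $\mathcal S$, because $B-B_1$ changes sign on it. ∎

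## 3. The Layer Problem and Two Energy Identities

Let $Q=\{|u|\le2r,\ |w|\le2r^2\}$, with $r$ small. For $w>0$, the layer problem has a center $u_c(w)$ and a saddle $u_s(w)$, equal to $\mp(1+O(r))\sqrt w$. In $Q$,

$$f=(1+O(r))\,(w-W(u)),\qquad f=(1+O(r))\,(u-u_c)(u_s-u), \tag{3.1}$$

the second formula for $w>0$.

**Lemma 3.1.** *Let $\delta^2u''+f(u,w(x))=0$, with $f_w>0$ and with $w'>0$ on $(x_1,x_2)$. Suppose that $u'(x_1)=0$ and that $u<u_1:=u(x_1)$ just after $x_1$. Then, on $(x_1,x_2]$,*

$$u<u_1,\qquad \tfrac12p^2<\int_u^{u_1}f(t,w)\,dt .$$

*Proof.* The quantity $\int_u^{u_1}f\,dt-\frac12p^2$ vanishes at $x_1$. Its derivative is $w'\int_u^{u_1}f_w\,dt$, which is positive while $u<u_1$. At a first return to $u_1$, the quantity would be non-positive, which is impossible. ∎

To measure oscillations about the center sheet, set

$$y=u-u_c(w),\qquad \Phi(y,w)=\int_0^yf(u_c(w)+t,w)\,dt,\qquad J=\tfrac12\delta^2y'^2+\Phi .$$

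Along solutions,

$$J'=\Phi_w\,w'-\delta^2y'\,\big(u_c(w)\big)''. \tag{3.2}$$

If $w$ is bounded away from zero and $u\le u_s$, then $\Phi\asymp y^2$ by (3.1). Also $|\Phi_w|\le Cy^2$, because $\Phi$ and $\Phi_y$ vanish identically at $y=0$.

## 4. Shooting along the Saddle Sheet

Assume the hypotheses of Theorem 1.1. For small $r$, they give

$$c(\lambda+u)-C|w|\le g\le C(\lambda+u+|w|)\qquad\text{in } Q\cap\{u\ge0\}. \tag{4.1}$$

The constants are independent of $r$ and uniform over compact families. Let $\psi=W(u)-w$, so that $\delta^2u''=(1+O(r))\psi$.

### 4.1 Monotone solutions are slow

**Lemma 4.1.** *Let a solution lie in $Q$ on $[0,L]$, with $u\ge0$, $u'\ge0$, $|w'|\le K$, $u'(0)=0$, and $\psi(0)\ge0$. Then*

$$\psi\ge-\big(32\,\delta^2K^2u(L)\big)^{1/3}\quad\text{on }[0,L].$$

*If also $u'(L)=0$, then $|\psi|+p^2\le C\delta^{2/3}$ on $[0,L]$, with $C$ depending on $K$.*

*Proof.* We have $\psi'=W'(u)u'-w'\ge-K$. Suppose that $\psi(x_*)=-\eta<0$. Then $\psi\le-\eta/2$ on the preceding interval of length $\eta/(2K)$. This interval lies in $[0,L]$, since $\psi(0)\ge0$. On it $u''\le-\eta/(4\delta^2)$, and $u'(x_*)\ge0$. Hence $u$ increases across it by at least $\eta^3/(32\delta^2K^2)$, and this is at most $u(L)$.

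If $u'(L)=0$, then $u''(L)\le0$, so $\psi(L)\le0$. The same argument, applied to the interval following a point where $\psi=\eta>0$, gives the matching upper bound. Finally, $p^2=-2\int f\,du\le C\delta^{2/3}$. ∎

### 4.2 The height of an even solution

Consider the even solution with data $(u_0,w_0)$, where $|u_0|<r$ and $0\le w_0\le r^2$. If $u_0\le u_s(w_0)$, set $x_1=0$. Otherwise $u''(0)>0$, and we let $x_1$ be the first positive $x$ at which $u'=0$ or $u=r$. We call $u_1=u(x_1)$ the *height*.

**Lemma 4.2.** *Let $\delta$ be small. If $u_0>u_s(w_0)$, then $x_1<\infty$, and on $[0,x_1]$ the solution lies in $Q$ and has $g>0$. If also $u_1<r$, then $u''(x_1)<0$, and*

$$|\psi|+p^2\le C\delta^{2/3}\quad\text{on }[0,x_1]. \tag{4.2}$$

*The height depends continuously on the data and parameters, and so does $x_1$ where $u_1<r$.*

*Proof.* Since $w_0<W(u_0)$, (4.1) gives $g\ge cu_0>0$ at $x=0$. Suppose that $g$ first vanishes at some $L\le x_1$, with the solution still in $Q$. Write $\bar w=w(L)>0$.

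By (4.1), $\lambda+u(L)\le C\bar w$. As $u$ and $w$ increase, $g\le C\bar w$ on $[0,L]$, and so $w'^2=2\int g\,dw\le C\bar w^2$. Moreover, $\psi(L)\le C\bar w^2-\bar w\le-\bar w/2$. Lemma 4.1 now gives $\bar w^3\le C\delta^2\bar w^3$, a contradiction.

Thus $g>0$, and $w'$ is positive, increasing and bounded. By Lemma 4.1, $w\le W(r)+C\delta^{2/3}<2r^2$. Hence the solution stays in $Q$, and $x_1<\infty$.

Let $u_1<r$, so that $u'(x_1)=0$. Lemma 4.1 gives (4.2). If $u''(x_1)=0$, then $\delta^2u'''(x_1)=-f_ww'<0$, which would make $u'<0$ just before $x_1$. So $u''(x_1)<0$.

Continuity on $\{u_0>u_s(w_0)\}$ now follows from continuous dependence on data. It remains to show that $x_1\to0$ as the data approach $\{u_0=u_s(w_0)\}$ from this side. The pair $(P,Z)=(u',w')/g(u_0,w_0)$ solves

$$\delta^2P''=-f_uP-f_wZ,\qquad Z''=g_uP+g_wZ,$$

with $P=Z=0$, $Z'=1$, and $\delta^2P'=-f/g$ at $x=0$. Here $|f/g|\le C(W(u_0)-w_0)/u_0\to0$, even if $u_0\to0$. The limiting solution has $P=P'=P''=0>P'''$ at $x=0$. It is therefore negative for small $x>0$, and $x_1\to0$. ∎

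### 4.3 Slow manifolds

We use Fenichel's theorem in the following form [F, HPS, S]. Let a normally hyperbolic manifold of equilibria be a graph over a compact disc of slow variables. Every $C^1$-small perturbation whose slow components vanish near the boundary of the disc has a nearby invariant $C^1$ graph. This graph contains all orbits that remain in a fixed small neighborhood for all time. As usual, a *slow manifold* is such a graph, for a system that has been cut off outside the region of interest.

**Lemma 4.3.** *Let orbit segments converge, as $\delta\to0$, to an arc of $\Gamma$ in $u>0$. Over any compact interior subarc, they lie in slow manifolds for small $\delta$.*

*Proof.* Along the arc, $f_u\le-c$ and $c\le|w'|\le C$. In turn, each of $P=u',u'',u'''$ satisfies $\delta^2P''+f_uP=O(1)$ on an interval $[x_a,x_b]$, and is $O(\delta^{-3})$ there. Comparison with

$$C+\delta^{-4}\big(e^{-c(x-x_a)/\delta}+e^{-c(x_b-x)/\delta}\big)$$

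shows that $P$ is bounded on a slightly shorter interval.

On the scale $x/\delta$, the vector field is $(p,-f,\delta w',\delta g)$. Along the orbit, its fast part $(p,-f)=\delta(u',\delta u'')$ is therefore a function $N(w)$ that is $O(\delta)$ in $C^1$.

Take a cut-off $\varphi(w,w')$ that equals one near the subarc and is supported over a slightly longer one. Multiply the slow part of the field by $\varphi$, and subtract $(1-\varphi)N(w)$ from the fast part. The result is an $O(\delta)$ perturbation of the layer problem in $C^1$, and it is unchanged where $\varphi=1$. Along our orbit it equals $\varphi$ times the original field. The segment is thus part of an orbit that stays near the critical manifold forever, and Fenichel's theorem applies. ∎

## 5. Proof of Theorem 1.1

**Part 1.** Take $w_0=0$. The height is continuous in $u_0$, vanishes at $u_0=0$, and is at least $u_0$. Hence some $u_0\in(0,\ell]$ has $u_1=\ell$.

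By (4.2), $|p|+|u-u_s(w)|\le C\delta^{1/3}$ on $[0,x_1]$. Therefore

$$\tfrac12w'^2=\int g\,dw=\int_0^wg(u_s(t),t)\,dt+O(\delta^{1/3}).$$

By (1.3), this segment converges to the arc of $\Gamma_f$ from $M$ to $u=\ell$. Evenness gives the arc of $\Gamma_t$. All constants are uniform over compact families.

**Part 2.** Shrink $r$ so that $g\ge\lambda/4$ in $Q$. Shoot from $u=u'=w=0$, $w'=-b$, with $0<b\le b_0$. We choose $b_0$ so small that the convex function $w$ stays above $-r^2$. Since $u'''(0)>0$, we may define $x_1$ and $u_1$ as before. Lemma 4.1 again keeps the solution in $Q$.

If $u'(x_1)=0$, then $w(x_1)\ge W(u_1)>0$. By convexity $w'(x_1)>0$, and so $u''(x_1)<0$ as in Lemma 4.2. Thus $u_1$ is continuous in $b$. It tends to $0$ with $b$, because the solution with $b=0$ has $u'=u''=u'''=0>u''''$ at $x=0$.

When $u'(x_1)=0$, Lemma 4.1 also gives $w\ge-C\delta^{2/3}$ on $[0,x_1]$. This interval contains the minimum of $w$, so $b^2\le C\delta^{2/3}$. Consequently $u_1=r$ for $b=b_0$. Hence some $b=O(\delta^{1/3})$ has $u_1=\ell$. As in Part 1, the segment $[0,x_1]$ converges to the arc of $\Gamma_f$ on the saddle sheet.

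To treat $x<0$, reverse $x$. Then $w'(0)=b>0$ and $u'''(0)<0$. We follow the solution until $w=r^2$, which takes a bounded time since $w''\ge\lambda/4$. Lemma 3.1 with $u_1=0$ gives

$$-2\sqrt w<u<0,\qquad p^2\le Cw^{3/2}. \tag{5.1}$$

For $u<0$, formula (3.1) and the identity $\Phi_{wyy}=f_{uu}\,du_c/dw+f_{uw}$ give

$$\Phi\ge\big(\tfrac23-O(r)\big)\sqrt w\,y^2,\qquad \Phi_w=\big(\tfrac12+O(r)\big)y^2/\sqrt w .$$

Thus $\Phi_w\le\Phi/w$. Fix a small $\eta>0$. By (3.2), $(J/w)'\le C_\eta\delta$ for $w\ge\eta$. Starting from (5.1) at $w=\eta$, we obtain $J/w\le C\sqrt\eta+C_\eta\delta$ for $w\ge\eta$. For $w\le\eta$, (5.1) already makes $y$ and $p$ small.

Letting $\delta\to0$ and then $\eta\to0$ shows that $y,p\to0$ uniformly. Since $\frac12w'^2=\frac12b^2+\int g\,dw$, the orbit converges to $\Gamma$ on the center sheet as well. We have found a canard along $\Gamma_f$, and its mirror image follows $\Gamma_t$.

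In both parts, maximality follows from Lemma 4.3. ∎

## 6. Counting Oscillations about the Center Sheet

We return to the setting of Section 2. Let $0<\rho_1<\rho_0<r/4$. Take a continuous $\chi(\mu)\in[0,1]$ that equals $0$ for $\mu\le\rho_1/2$ and $1$ for $\mu\ge\rho_1$. For $(\mu,\sigma)$ in the rectangle $R=[0,2\rho_0]\times[0,4\rho_0]$, consider the even solution with

$$u_0=-\mu+\sigma,\qquad w_0=\chi(\mu)\,w_e\max\{-u_0/\mu,\ 1/4\}. \tag{6.1}$$

For $\mu\le\rho_1/2$, we have $w_0=0$, as in Part 1 of Theorem 1.1. For $\sigma=0$ and $\mu\ge\rho_1$, the solution is the equilibrium. The *size* $\rho=\max\{\mu,u_1\}$ is continuous on $R$, by Lemma 4.2. Let

$$\mathcal D=\{\sigma>0,\ \rho_1\le\rho\le\rho_0\}.$$

**Proposition 6.1.** *There are constants $0<c_*<C_*$, independent of $\rho_0$, $\rho_1$ and $\delta$, with the following property. If $\rho_0$ is small and $\delta<\delta_0(\rho_0,\rho_1)$, then there are continuous functions $T$ and $\Theta$ on $\mathcal D$ such that*

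$$c_*\le\frac{T-x_1}{\sqrt\rho}\le C_*,\qquad c_*\frac\rho\delta\le\Theta\le C_*\frac\rho\delta .$$

*If $\Theta\in\pi\mathbb Z$, then $u'(T)=w'(T)=0$, and the solution is nonconstant and periodic.*

*Proof.* Replace $(u,w,x,\mu)$ by $(\rho u,\rho^2w,\sqrt\rho\,x,\rho\mu)$. Then $\delta$ becomes $\varepsilon=\delta/\rho$, and $\max\{\mu,u_1\}=1$. On bounded sets,

$$f=w-u^2+O(\rho)\ \text{ in }C^2,\qquad g=\mu+u+O(\rho)\ \text{ in }C^1 .$$

In this proof, $c$ and $C$ are absolute constants. We write $o(1)$ for quantities that become arbitrarily small when first $\rho_0$ and then $\delta$ are chosen small.

Fix $\gamma=10^{-4}$, and replace $w$ by

$$z=w+\gamma\varepsilon^2u,\qquad\text{so that}\qquad z''=g-\gamma f .$$

The extra term will make the first zero of $z'$ transverse, even when $\lambda=0$. We work in the box $|u|\le2000$, $|z|\le10^6$. As a function of $(u,z)$, $f$ is still $z-u^2+o(1)$ in $C^2$. We define $u_c$, $u_s$, $y$ and $J$ in these variables, for $z\ge1/5$.

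Let $X=u+\mu$ and $Z=z-z_e$ be the deviations from the equilibrium, and let $s=u_1+\mu\in(0,2]$. By the mean value theorem,

$$z''=\alpha X-\beta Z,\qquad \tfrac12\le\alpha\le2,\quad \tfrac12\gamma\le\beta\le2\gamma. \tag{6.2}$$

At $u=-\mu$ we have $f=(1+o(1))Z$, and $u_s+\mu\ge2/5$. Factoring $f$ as in (3.1) gives

$$|X-y|=|\mu+u_c|\le C|Z|. \tag{6.3}$$

**Step 1: the data at $x_1$.** We claim that, at $x_1$,

$$z\ge\tfrac15,\quad |Z|\le2s,\quad 0\le z'\le3s,\quad z''>0,\quad u_1\le u_s,\quad y\asymp s. \tag{6.4}$$

Suppose that $x_1=0$. Then (6.1) forces $u_1<\mu$. Hence $\mu=1$, $\chi=1$, $w_0=w_e\max\{1-s,1/4\}$, and $g=(1+o(1))s$. If $s\le3/4$, then

$$f=s(1-s)+o(1)s, \tag{6.5}$$

and so $y\ge cf\ge cs$. If $s\ge3/4$, then $0\le f\le1/4+o(1)$ and $u_1\ge-1/4$, while $u_c\le-2/5$.

Suppose that $x_1>0$. Then $u_1>0$, so $s\ge1$. By Lemma 4.2, $z'>0$ on $(0,x_1]$, $z''(0)>0$, and $w(x_1)=u_1^2+o(1)$. Either $u_1=1$, or else $\mu=1$ and $w(x_1)\ge w_0=1/4+o(1)$. Also $w'^2=2\int g\,dw\le2s+o(1)$.

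In each case (6.4) follows, with the upper bound on $y$ coming from (6.3). Moreover, $u<u_1$ just after $x_1$. Indeed $u''(x_1)<0$, unless $x_1=0$ and $f=0$, in which case $u''=u'''=0>u''''$.

Let $T$ be the first zero of $z'$ after $x_1$. Steps 2–4 concern the interval from $x_1$ to $\min\{T,x_1+\varepsilon^{-1/2}\}$.

**Step 2: upper bounds.** While the solution is in the box, Lemma 3.1 gives $u\le u_1\le u_s(z)$ and $\int_u^{u_1}f\,dt\ge0$. The last inequality says that $(u^2+uu_1+u_1^2)/3\le z+o(1)$. Hence $|u|\le2\sqrt{z+1}$.

Since $X\le s$ and $Z\ge-2s$, (6.2) gives $z''\le3s-\gamma Z_+/2$. Multiplying by $z'$ and integrating, we find

$$\tfrac12z'^2\le11s^2+3sZ-\tfrac14\gamma Z_+^2 .$$

Thus $Z\le20s/\gamma$ and $z'\le Cs$. In particular, the solution cannot leave the box.

**Step 3: the oscillation keeps its amplitude.** By (6.2) and (6.3), $|z''|\le C(|y|+s)$. Hence (3.2) shows that $I=\sqrt J/s$ satisfies

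$$|I'|\le Cz'I+C\varepsilon(I+1).$$

Now $I(x_1)\asymp1$, $\int z'\le C$, and the interval has length at most $\varepsilon^{-1/2}$. Gronwall's inequality gives $I\asymp1$. Since $p=\varepsilon y'+O(\varepsilon s)$, we conclude that

$$p^2+y^2\asymp s^2,\qquad |X|+|z''|\le Cs. \tag{6.6}$$

**Step 4: $z'$ and $z''$ are never small together.** In the variables $(u,w)$, let

$$H=\tfrac12p^2-\tfrac12w'^2+\int_{-\mu}^uf(t,w)\,dt .$$

Then

$$H'=w'\Big(\int_{-\mu}^uf_w\,dt-g\Big)=o(1)\,s\,|w'| .$$

Since $w'=z'-\gamma\varepsilon p$, we have $\int|w'|\le Cs$. Both estimates also hold on $[0,x_1]$, because $s\ge1$ when $x_1>0$.

For the model $f=w-u^2$, $w_e=\mu^2$, we have

$$H(0)=(u_0+\mu)\Big(w_0-\tfrac13(u_0^2-\mu u_0+\mu^2)\Big)\le0,$$

because $\frac13(u_0^2-\mu u_0+\mu^2)\ge\max\{-\mu u_0,\mu^2/4\}\ge w_0$. This is the reason for the choice (6.1).

The true $f$ and $w_e$ change $H(0)$ by $o(1)s^2$. This is clear for $s\ge1$. For $s<1$, the interval of integration has length $s$. The integrand changes by $o(1)s$ on it, since $f$ vanishes at the equilibrium. Therefore $H\le o(1)s^2$ throughout.

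Integration by parts and $|f_u|\le4001$ give $\int_{-\mu}^uf\,dt\ge Xf-2001X^2$. Also $\gamma f=g-z''=X-z''+o(1)s$. Hence

$$\tfrac12p^2+(\gamma^{-1}-2001)X^2\le\tfrac12w'^2+\gamma^{-1}Xz''+o(1)s^2 .$$

It follows that $p^2+X^2\le C(z'^2+z''^2)+o(1)s^2$. By (6.2) and (6.3), $|y|\le C(|X|+|z''|)$. Comparing with (6.6), we obtain an absolute constant $\kappa>0$ such that

$$z'^2+z''^2\ge2\kappa^2s^2. \tag{6.7}$$

**Step 5: the slow variable turns.** On each component of $\{z'<\kappa s\}$ we have $|z''|\ge\kappa s$, so the component has length at most one. If $z''>0$ on it, it must start at $x_1$. If $z''<0$, it must run to the end of the interval. The remaining set has length at most $C$, since $\int z'\le Cs$.

The whole interval thus has length at most $C<\varepsilon^{-1/2}$. It therefore ends at $T$, and $z''(T)<0$ by (6.7). Since also $z''(0)>0$ and $z'>0$ on $(0,T)$, the function $T$ is continuous on $\mathcal D$.

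**Step 6: the rotation angle.** By (6.6), the angle $\theta=\arg(y-ip)$ has a continuous branch on $[x_1,T]$ with $\theta(x_1)=0$. Set $\Theta=\theta(T)$, which is continuous on $\mathcal D$. We have

$$\varepsilon\theta'=\frac{p^2+yf}{p^2+y^2}+O(\varepsilon),\qquad yf=(1+o(1))\,y^2(u_s-u)\ge0 .$$

Hence $-C\varepsilon\le\varepsilon\theta'\le C$ everywhere, and $\varepsilon\theta'\ge c$ wherever $u_s-u\ge c$.

Since $z''(x_1)>0>z''(T)$, there is a point where $z''=0$. There $z'\ge\kappa s$, by (6.7). As $|z''|\le Cs$, we have $z'\ge\kappa s/2$ on a following interval of length $c$. In particular, $T-x_1\ge c$.

On the second half of that interval, $z-z(x_1)\ge cs$, and so $u_s-u\ge cs$. This suffices if $s\ge1$. If $s<1$, then $u\le u_1<0$, and $u_s-u\ge2/5$ anyway. Therefore $\Theta\asymp1/\varepsilon$.

Finally, if $\Theta\in\pi\mathbb Z$, then $p(T)=0$ and $w'(T)=z'(T)-\gamma\varepsilon p(T)=0$. The solution is periodic, and it is nonconstant because $z''(0)>0$. ∎

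## 7. Proof of Theorem 1.2

We use two standard topological facts.

- Let $\Xi$ be continuous on $[0,1]^2$, with $\Xi(t,0)<0<\Xi(t,1)$ for all $t$. Then its zero set contains a continuum that meets both $t=0$ and $t=1$ [B, SS].
- Let $E$ be a proper open subset of a continuum. Then the closure of each component of $E$ meets the complement of $E$ [N, Chapter V].

**A connected set of periodic solutions.** Fix a small $\rho_0$, and set $\rho_1=c_*\rho_0/(2C_*)$. For small $\delta$, choose an integer $n$ with

$$C_*\rho_1/\delta<n\pi<c_*\rho_0/\delta .$$

By Proposition 6.1, the disjoint sets

$$\Omega_-=\{\rho<\rho_1\}\cup\big(\mathcal D\cap\{\Theta<n\pi\}\big),\qquad \Omega_+=\{\rho>\rho_0\}\cup\big(\mathcal D\cap\{\Theta>n\pi\}\big)$$

are open in $R$. The corner $(0,0)$ lies in $\Omega_-$. The sides $\mu=2\rho_0$ and $\sigma=4\rho_0$ lie in $\Omega_+$.

Sweep $R$ by the segments from the corner to these two sides. Apply the first fact to

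$$\Xi=\operatorname{dist}(\cdot,R\setminus\Omega_+)-\operatorname{dist}(\cdot,R\setminus\Omega_-).$$

This gives a continuum outside $\Omega_-\cup\Omega_+$ that joins the side $\mu=0$ to the side $\sigma=0$. Its points with $\sigma>0$ lie in $\mathcal D$ and have $\Theta=n\pi$, so they are nonconstant periodic solutions. Its points with $\sigma=0$ are equilibria with $\rho_1\le\mu\le\rho_0$.

By the second fact, there is a connected set $\mathcal K$ of these periodic solutions that meets $\mu=0$ and accumulates at an equilibrium with $\mu_*\in[\rho_1,\rho_0]$.

**The set contains canards.** Being connected, $\mathcal K$ contains a solution for every $\mu\in[0,\rho_1/2]$. Such a solution has $w_0=0$ and height $u_1=\rho\in[\rho_1,\rho_0]$. The estimates in Part 1 of Section 5 show that it follows $\Gamma_t$ and $\Gamma_f$ at least up to $u=\rho_1$. By Lemma 4.3, it is maximal over each compact subinterval of $(0,\rho_1)$. We let $\lambda_0$ be the value of $\lambda$ at $\mu=\rho_1/2$, which is independent of $\delta$.

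**The set lies in the Turing family.** Take a sequence in $\mathcal K$ with $\sigma\to0$ and $\mu\to\mu_*$. Eventually $x_1=0$, so $T$ is bounded above and away from zero. In the original variables, (6.5) gives $f(u_0,w_0)\ge\mu\sigma/2$. On the other hand, at $x=0$,

$$f=\delta^2(k_+^2\xi_++k_-^2\xi_-)+O(\sigma^2),\qquad \xi_++\xi_-=\sigma,\qquad \xi_\pm=O(\sigma).$$

For small $\delta$, we have $\delta^2k_-^2<\mu/4$. Hence $A=\xi_+(0)\ge c\sigma$, and $B=\xi_-(0)/A$ is bounded. By Lemma 2.1, $\mathcal K$ meets the Turing family. Since $\mathcal K$ is connected, it is contained in that family. ∎

## 8. An Example: The Restriction on $\lambda$ Is Necessary

Consider (1.2) with

$$f=w-u^2-u^3,\qquad g=\tfrac12\lambda+\sin u+w .$$

The origin is a non-degenerate fold with $a=1$. The equilibria are $(-\mu,\mu^2-\mu^3)$, with $\frac12\lambda=\sin\mu-\mu^2+\mu^3$. The derivative of the right-hand side is at least $1-2\mu+\frac52\mu^2>0$.

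Hence there is an equilibrium for every $\lambda$, and it crosses the fold with non-zero speed. It undergoes the Turing bifurcation of Section 2, which is subcritical for small $\delta$ by the formula in [JKV, §2.2]. All hypotheses of [JKV, Theorem 1.2] are satisfied.

At a maximum of $w$, a periodic solution has $g=w''\le0$. Therefore $w\le1-\lambda/2$ along the entire solution. The two folds of $f$ lie at $w=0$ and $w=4/27$. For $\lambda>2$ and every $\delta>0$, all periodic solutions stay at distance at least $\lambda/2-1$ from both folds, so none is a canard.

Periodic canards for large $\lambda$ thus require global assumptions on the kinetics.
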